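\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Non-uniqueness and uniqueness in the radial Calder\'on problem with finitely many measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a question left open by Alberti, Petit, Poon and Waldspurger: do the first $n$ eigenvalues of the Neumann-to-Dirichlet map determine the conductivities of $n$ known concentric layers in a disk? We prove that this holds for all radii if and only if $n\le3$. For $n\ge4$, even $\lfloor 3n/2\rfloor-2$ eigenvalues fail on an open set of radii, for conductivities arbitrarily close to $1$. The proof compares a shell whose Generalized Polarization Tensors (GPTs) vanish to high order with its reciprocal, and makes their data agree exactly by the Brouwer degree. Uniqueness also fails for many annuli of equal width around a small core, and the least squares functional can have exponentially many spurious local minimizers. For proportional radii, $n$ eigenvalues always suffice.
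\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be the unit disk, partitioned by known radii $0=r_0<r_1<\dots<r_n=1$. A boundary current $\cos k\vartheta$ generates the potential $U$ given by
\begin{equation}\label{pde}
\begin{cases}
\nabla\cdot(\sigma\nabla U)=0&\text{in }\Omega,\\
\sigma\partial_\nu U=\cos k\vartheta&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma=\sigma_i>0$ in the layer $r_{i-1}<|x|<r_i$. Up to a constant, the boundary voltage is $\lambda_k(\sigma)\cos k\vartheta$. In electrical impedance tomography one seeks $\sigma=(\sigma_1,\dots,\sigma_n)$ from $\Lambda_m(\sigma)=(\lambda_1(\sigma),\dots,\lambda_m(\sigma))$. This is usually done by minimizing
\[
J_m(\sigma)=\frac12\sum_{k=1}^m\big(\lambda_k(\sigma)-\lambda_k(\sigma^\dagger)\big)^2,
\]
where $\sigma^\dagger$ is the true conductivity.

Complete boundary data determine a planar conductivity \cite{AP}. Within a finite dimensional class with a priori bounds, finitely many measurements are enough \cite{AS,H19}, and recent work treats random currents \cite{APSS,single}. For the prescribed currents in \eqref{pde}, Alberti, Petit, Poon and Waldspurger \cite{APPW} noted that the available bounds on $m$ are exponential in $n$, although their experiments suggest that $m=n$ suffices. For $n=2$ they proved that $\Lambda_2$ is injective and that $J_m$, $m\ge2$, has a single critical point. For general $n=m$ they obtained the same conclusions under two unproved conditions, one being that the Jacobian $\Lambda_n'$ is always invertible. Their findings put in doubt the common view that local minima obstruct least squares reconstruction.

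The numbers $\lambda_k$ carry the same information as the generalized polarization tensors (GPTs) of the layered disk. Coatings with vanishing GPTs were introduced for cloaking by Ammari \textit{et al}.\ \cite{AKLL}. Sun and Deng \cite{SD} approached their existence through two observations. Harmonic conjugation makes the GPTs odd functions of the contrasts, and the Brouwer degree then gives exact zeros which survive a homotopy. Noncircular coatings are treated in \cite{DLT}.

Here we apply this idea to the question of \cite{APPW}. Oddness provides a thin layered shell which is almost reflectionless. Inverting all its conductivities changes only the sign of its reflection coefficient, so the shell and its reciprocal are almost indistinguishable. A degree argument removes the remaining difference at about $3n/2$ frequencies. Together with a positive result for three layers, this shows that $\Lambda_n$ is injective for every partition exactly when $n\le3$. The failure also occurs for the equidistant partition used in the experiments of \cite{APPW}, once its innermost eight layers are merged and $n$ is large. We do not decide the unmerged partition $r_i=i/n$ for $n\ge4$. No theorem of \cite{SD} or \cite{APPW} is used in the proofs.

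Section 2 collects the formulas for layered disks, and Section 3 states the results. Section 4 constructs the shell. Section 5 proves the theorems on the number of measurements and on local minima. Section 6 deals with equidistant radii, and Section 7 with the cases where uniqueness holds.

\section{Transfer matrices and GPTs}

Write $U=u(r)\cos k\vartheta$ and set $v=\sigma ru'/k$, $w=uv$ and $d_i=\ln(r_i/r_{i-1})$ for $i\ge2$. The functions $u,v$ are continuous, $v(r_1)=\sigma_1u(r_1)$, and
\begin{equation}\label{transfer}
\begin{bmatrix}u\\v\end{bmatrix}(r_i)=
\begin{bmatrix}\cosh kd_i&\sigma_i^{-1}\sinh kd_i\\ \sigma_i\sinh kd_i&\cosh kd_i\end{bmatrix}
\begin{bmatrix}u\\v\end{bmatrix}(r_{i-1}).
\end{equation}
We have $\lambda_k=1/(kY_k)$ with $Y_k=v(1)/u(1)$, so $u$ may be normalized freely. Formula \eqref{transfer} defines $Y_k$ for all real $k\ge0$. In a background of conductivity $1$, the contracted GPT of order $k$ is $2\pi k(Y_k-1)/(Y_k+1)$.

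The ratios $y_i=v(r_i)/u(r_i)$ lie between $\min\sigma$ and $\max\sigma$, and satisfy
\begin{equation}\label{schur}
\frac{y_i-\sigma_i}{y_i+\sigma_i}=e^{-2kd_i}\frac{y_{i-1}-\sigma_i}{y_{i-1}+\sigma_i},\qquad
\frac{\partial y_i}{\partial y_{i-1}}=\Big(\cosh kd_i+\frac{y_{i-1}}{\sigma_i}\sinh kd_i\Big)^{-2}.
\end{equation}
Call $\eta_i=(\sigma_{i+1}-\sigma_i)/(\sigma_{i+1}+\sigma_i)$ the contrast at $r_i$. If $u=r^k$ in the core, then in the $i$-th layer
\begin{equation}\label{AB}
\begin{gathered}
u=c_i(A_ir^k+B_ir^{-k}),\qquad v=c_i\sigma_i(A_ir^k-B_ir^{-k}),\\
A_{i+1}=A_i+\eta_ir_i^{-2k}B_i,\qquad B_{i+1}=B_i+\eta_ir_i^{2k}A_i,
\end{gathered}
\end{equation}
where $A_1=1$, $B_1=0$, and $c_i>0$ does not depend on $k$.

\begin{lemma}\label{jac}
With $w(r_0)=0$, one has $\sigma_i\,\partial Y_k/\partial\sigma_i=\big(w(r_i)-w(r_{i-1})\big)/u(1)^2$.
\end{lemma}
\begin{proof}
Let $t=\ln r$ and $u(1)=1$. Then $kY_k$ is the minimum of $\int\sigma(u_t^2+k^2u^2)\,dt$ under this boundary condition. Hence $k\sigma_i\,\partial Y_k/\partial\sigma_i$ is the energy in the $i$-th layer. By the equation, this energy is the increment of $\sigma uu_t=kw$ across the layer.
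\end{proof}

We use three classical facts; see \cite[Part V]{PS} for the first and \cite[Chapter 9]{C} for the others.
\begin{itemize}
\item[(Z)] A nonzero sum $\sum_iP_i(k)\rho_i^k$, with distinct $\rho_i>0$ and real polynomials $P_i$, has fewer than $\sum_i(1+\deg P_i)$ real zeros.
\item[(B)] Every continuous odd map $S^{L-1}\to\R^{L-1}$ has a zero.
\item[(D)] The Brouwer degree on a ball, at the value $0$, is invariant under homotopies without boundary zeros. If the only zero is nondegenerate, the degree is the sign of the Jacobian there. A map of nonzero degree has a zero.
\end{itemize}

\section{Main results}

Throughout, $\delta\in(0,1)$ is arbitrary and $Q_\delta=(1-\delta,1+\delta)^n$.

\subsection{Non-uniqueness}

\begin{theorem}\label{main}
Let $n\ge4$, $m=\lfloor3n/2\rfloor-2$, and let $k_1<\dots<k_m$ be positive integers. There is a nonempty open set of radii $(r_1,\dots,r_{n-1})$, for each of which two distinct conductivities $\sigma,\tilde\sigma\in Q_\delta$ satisfy
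\[
\lambda_{k_l}(\sigma)=\lambda_{k_l}(\tilde\sigma),\qquad l=1,\dots,m.
\]
\end{theorem}

\begin{theorem}\label{minima}
Let $m\ge n$ and $1\le p\le n/4$ be integers. There are radii and $\sigma^\dagger\in Q_\delta$ for which $J_m$ has $2^p$ distinct local minimizers in $Q_\delta$, with the following properties.
\begin{itemize}
\item[(i)] If $m=n$, all of them are zeros of $J_m$.
\item[(ii)] If $m\ge n+p$, then $J_m>0$ at $2^p-1$ of them.
\end{itemize}
When $p<n/4$, the value $m=\infty$ is also allowed.
\end{theorem}

These two theorems use annuli of very different widths. The next one does not.

\begin{theorem}\label{equal}
Fix an integer $a\ge8$, and let $r_i=(a+i-1)/(a+n-1)$ for $1\le i\le n$. For all sufficiently large $n$, the determinant of $\Lambda_n'$ changes sign in $Q_\delta$, and $\Lambda_n$ is not injective on $Q_\delta$.
\end{theorem}

\subsection{Uniqueness}

\begin{theorem}\label{unique}
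Suppose that $n\le3$ and the radii are arbitrary, or that $n$ is arbitrary and $d_2=\dots=d_n$. Then $\Lambda_n$ is injective on $(0,\infty)^n$ and $\Lambda_n'$ is everywhere invertible. Consequently $\sigma^\dagger$ is the only critical point of $J_n$.
\end{theorem}

\begin{corollary}
The first $n$ eigenvalues determine the conductivity for every partition into $n$ concentric layers if and only if $n\le3$. For $n\ge4$, any set of frequencies which works for every partition has at least $\lfloor3n/2\rfloor-1$ elements.
\end{corollary}

\section{GPTs vanishing shells and their local deformations}

Take $L\ge2$ adjacent annuli with $d_i=\eps$ and conductivities $e^{x_1},\dots,e^{x_L}$, and put $\kappa=k\eps$. For a function of $\kappa$ write $f^-(\kappa)=f(-\kappa)$. The notation $f\equiv g$ means $f-g=O(\kappa^L)$ as $\kappa\to0$. In the variables $(u+v,u-v)$, the transfer matrix of the shell is
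\[
T(x)=\prod_{j=L}^{1}\exp\left(\kappa\begin{bmatrix}\cosh x_j&\sinh x_j\\-\sinh x_j&-\cosh x_j\end{bmatrix}\right)
=\begin{bmatrix}\alpha&\beta^-\\ \beta&\alpha^-\end{bmatrix},\qquad \alpha\alpha^--\beta\beta^-=1.
\]
Indeed, every factor has the last form, and products preserve it. If the conductivity is $1$ on both sides of the shell, its GPTs are proportional to $\beta/\alpha$.

Replacing $x$ by $-x$ conjugates $T$ by $\operatorname{diag}(1,-1)$. Thus
\begin{equation}\label{odd}
\alpha\text{ is even in }x,\qquad \beta\text{ is odd in }x.
\end{equation}
This is Keller's reciprocity \cite{K}, the symmetry exploited in \cite{SD}.

Both $e^{-L\kappa}\alpha$ and $e^{-L\kappa}\beta$ are real polynomials of degree at most $L$ in $z=e^{-2\kappa}$. In particular $\beta$ belongs to the $L$-dimensional space
\[
\mathcal E=\{e^{L\kappa}P(z):\ \deg P\le L,\ P(1)=0\}.
\]
At $x=0$ we have $e^{-L\kappa}\alpha=1$, and the derivatives $\partial\beta/\partial x_j=-e^{(2j-1-L)\kappa}\sinh\kappa$ form a basis of $\mathcal E$. Hence there is a ball $\mathcal O$ about $0$ on which $x\mapsto\beta\in\mathcal E$ is a diffeomorphism onto its image and $e^{-L\kappa}\alpha$ has no zeros in $|z|\le1$.

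\begin{lemma}\label{flat}
Every sphere about $0$ in $\mathcal O$ contains a point $x^*$ at which $\beta=\gamma\sinh^L\kappa$ with $\gamma\ne0$.
\end{lemma}
\begin{proof}
By \eqref{odd} and (B), the coefficients of $\kappa,\dots,\kappa^{L-1}$ in $\beta$ vanish together at some point $x^*$ of the sphere. There $e^{-L\kappa}\beta$ is a constant multiple of $(1-z)^L$. The constant is nonzero because $x\mapsto\beta$ is injective on $\mathcal O$.
\end{proof}

In circuit theory such a shell is called maximally flat, cf.\ \cite{R}. By \eqref{odd}, it satisfies $T(x^*)\equiv T(-x^*)$. To compare two nearby shells, write
\begin{equation}\label{quot}
T(\tilde x)^{-1}T(x)=\begin{bmatrix}\mathcal A&\mathcal B^-\\ \mathcal B&\mathcal A^-\end{bmatrix},\qquad
\mathcal A=\tilde\alpha^-\alpha-\tilde\beta^-\beta,\qquad \mathcal B=\tilde\alpha\beta-\tilde\beta\alpha,
\end{equation}
and put $\mathcal C=\mathcal A-\mathcal A^-$. Let $\mathcal B_j,\mathcal C_j$ be the coefficients of $\kappa^j$, and let $h=\lfloor L/2\rfloor$.

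\begin{lemma}\label{sub}
The map
\[
\Phi(x,\tilde x)=(\mathcal B_1,\dots,\mathcal B_{L-1},\ \mathcal C_1,\mathcal C_3,\dots,\mathcal C_{2h-1})\in\R^{L-1+h}
\]
vanishes at $(x^*,-x^*)$ and has surjective derivative there.
\end{lemma}
\begin{proof}
A dot denotes the derivative at $x^*$ in a direction $\xi$. As $\xi$ varies, $\dot\beta$ ranges over all of $\mathcal E$.

If $\tilde x=-x$, then $\mathcal C=0$ and $\mathcal B=2\alpha\beta$ by \eqref{odd}. So $\Phi(x^*,-x^*)=0$. Moreover, the directions $(\xi,-\xi)$ leave $\mathcal C$ fixed and change $\mathcal B$ by $2\alpha\dot\beta$ modulo $\kappa^L$. They therefore give arbitrary variations of $\mathcal B_1,\dots,\mathcal B_{L-1}$.

Next put $\varphi=\dot\alpha/\alpha$. From $\alpha\alpha^-=1+\beta\beta^-$ and $\beta\equiv0$ we get $\alpha\alpha^-\equiv1$ and $\varphi+\varphi^-\equiv0$. In the direction $(\xi,\xi)$, the derivative of $\mathcal A$ is congruent to $\alpha^-\dot\alpha-\dot\alpha^-\alpha\equiv2\varphi$. That of $\mathcal C$ is thus congruent to $4\varphi$. The odd polynomials of degree less than $L$ form a space of dimension $h$. It remains to find an $h$-dimensional space of directions $\xi$ on which $\varphi\equiv0$ implies $\xi=0$.

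Let $s=-\sinh^2\kappa=-(1-z)^2/(4z)$, and take the directions with
\[
\dot\beta=\beta s^{1-h}P(s)\in\mathcal E,\qquad P\text{ a real polynomial},\quad \deg P\le h-1.
\]
On $|z|=1$ we have $s\ge0$ and $|\alpha|^2=1+|\beta|^2$, whence
\[
\operatorname{Re}\varphi=|\beta/\alpha|^2s^{1-h}P(s).
\]
The function $\varphi$ is holomorphic in $z$ on the closed unit disk. Suppose $\varphi\equiv0$. Since $L\ge2h$, the function $\varphi s^{-h}P(s)$ is also holomorphic there, and it vanishes at $z=0$. The mean value property gives
\[
\int_{|z|=1}|\beta/\alpha|^2s^{1-2h}P(s)^2\,|dz|=0.
\]
Hence $P=0$ and $\xi=0$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=n-2$, so that $m=L+h+1$. The structure consists of a core, one annulus with $(r_1/r_2)^2=q$, and the shell of Section 4. Choose $x^*$ in Lemma \ref{flat} so small that all $e^{\pm x_j^*}$ lie in $(1-\delta,1+\delta)$.

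We describe the two inner layers by $\eta=\eta_1$ and $\mu=(1-\sigma_2)/(1+\sigma_2)$. By \eqref{AB},
\[
\frac{u-v}{u+v}(r_2)=\frac{\mu+\eta q^k}{1+\mu\eta q^k}.
\]
Denote this quantity by $R_k$ for $\sigma$ and by $\tilde R_k$ for $\tilde\sigma$. The determinant of the vectors $T(\tilde x)(1,\tilde R_k)^{\top}$ and $T(x)(1,R_k)^{\top}$ is a positive multiple of $Y_k(\tilde\sigma)-Y_k(\sigma)$. By \eqref{quot} it equals
\begin{equation}\label{G}
G_k=\mathcal B(k\eps)-R_k\tilde R_k\,\mathcal B(-k\eps)-R_k\,\mathcal C(k\eps)-(\tilde R_k-R_k)\mathcal A(k\eps).
\end{equation}

Introduce $m$ real parameters $\mathbf p=(p_0,\dots,p_{L-1},p_0',p_1',p_3',\dots,p'_{2h-1})$. By Lemma \ref{sub}, $\Phi$ has a smooth local right inverse which sends $0$ to $(x^*,-x^*)$. For bounded $\mathbf p$ and small $\eps$, use it to choose $(x,\tilde x)$ with
\[
\mathcal B_j=\eps^{L-j}p_j\quad(1\le j<L),\qquad \mathcal C_j=\eps^{L-j}p_j'\quad(j<L\text{ odd}).
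\]
For $\sigma$ take the inner parameters $(0,\eta)$, so that $R_k=\eta q^k$. For $\tilde\sigma$ take $(-\eps^Lp_0,\ \eta(1+\eps^Lp_0'))$. Taylor expansion of \eqref{G} shows that, as $\eps\to0$,
\begin{equation}\label{limit}
\eps^{-L}G_k\longrightarrow\sum_{j=0}^{L-1}p_jk^j\big(1-(-1)^jR_k^2\big)-R_k\Big(p_0'+\sum_{j<L\text{ odd}}p_j'k^j\Big)+g_k,
\end{equation}
uniformly for bounded $\mathbf p$. The constant $g_k$ comes from $\mathcal B_L$ and $\mathcal C_L$ at $(x^*,-x^*)$, and does not depend on $\mathbf p$.

We now choose $q$ and $\eta$ so that the linear part of \eqref{limit}, evaluated at $k=k_1,\dots,k_m$, is invertible. Divide its last $h+1$ columns by $-\eta$ and let $\eta\to0$. The columns tend to
\[
1,\ k,\ \dots,\ k^{L-1},\qquad q^k,\ kq^k,\ k^3q^k,\ \dots,\ k^{2h-1}q^k.
\]
Their determinant is a polynomial in $q$. By Laplace expansion, its coefficient of $q^{k_1+\dots+k_{h+1}}$ is
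\[
\pm\det\big(k_l^{\,j}\big)_{l\le h+1,\ j\in\{0,1,3,\dots,2h-1\}}\ \det\big(k_l^{\,j}\big)_{l>h+1,\ 0\le j<L},
\]
which is nonzero by (Z). Fix $q\in(0,1)$ outside the zero set of this polynomial, and then fix a sufficiently small $\eta\ne0$.

The affine map \eqref{limit} has degree $\pm1$ on a ball centered at its zero. By (D), so does $\mathbf p\mapsto(G_{k_l})_{l\le m}$ for small $\eps$. Multiplying the components by positive functions does not change the degree. Hence
\[
\mathbf p\mapsto\big(Y_{k_l}(\tilde\sigma)-Y_{k_l}(\sigma)\big)_{l\le m}
\]
has degree $\pm1$. On the whole ball $(x,\tilde x)$ is close to $(x^*,-x^*)$, so $\sigma\ne\tilde\sigma$, and both lie in $Q_\delta$.

Finally, keep $\eps$ and the family $(\sigma(\mathbf p),\tilde\sigma(\mathbf p))$ fixed, and perturb the radii. The last map depends continuously on them. It therefore keeps its degree, and has a zero, for all nearby radii.
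\end{proof}

\begin{remark}
For $L=2$ one has $x^*=(x_1,-x_1)$, so the reciprocal shell is obtained by exchanging the two layers. The next proof makes this exchange independently at $p$ places.
\end{remark}

\begin{proof}[Proof of Theorem \ref{minima}]
Start with any partition $\rho_1<\dots<\rho_{n'}=1$, where $n'=n-2p\ge2p$. Let $\tau^\dagger$ be the conductivity with core value $1$, contrast $\eta$ at $\rho_1,\rho_3,\dots,\rho_{2p-1}$, and no other jumps. Let $u,v,w$ refer to $\tau^\dagger$, and consider the following functions of $k$:
\begin{gather}
w(\rho_i)\quad(i\le n'),\qquad ku(\rho_{2j})^2,\quad kv(\rho_{2j})^2\quad(j\le p),\label{F1}\\
k^2w(\rho_{2j})\quad(j\le p).\label{F2}
\end{gather}
By \eqref{AB}, the $j$-th pair in \eqref{F1} has the same span as
\[
k\big(A_{2j}^2\rho_{2j}^{2k}+B_{2j}^2\rho_{2j}^{-2k}\big),\qquad kA_{2j}B_{2j}/\eta.
\]
As $\eta\to0$, these tend to $k\rho_{2j}^{2k}$ and $k\sum_{i\le j}\rho_{2i-1}^{2k}$, while $w(\rho_i)\to\rho_i^{2k}$. By (Z), we can therefore fix a small $\eta\ne0$ with two properties. The $n$ functions \eqref{F1} are linearly independent on $\{1,\dots,n\}$, and together with \eqref{F2} they are linearly independent on $\{1,\dots,n+p\}$.

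For each $j\le p$, insert two annuli with $d=\eps$ and conductivities $s_j,t_j$ directly outside the $2j$-th layer. The old layers keep their values of $d_i$ and carry a variable conductivity $\tau$. The transfer matrix of the $j$-th pair is
\[
I+k\eps\begin{bmatrix}0&P_j^-\\P_j^+&0\end{bmatrix}+O(\eps^2),\qquad P_j^\pm=s_j^{\pm1}+t_j^{\pm1}.
\]
Exchanging $s_j$ and $t_j$ changes it by exactly $\sinh^2(k\eps)(t_j/s_j-s_j/t_j)\operatorname{diag}(1,-1)$.

Define $\sigma^\dagger$ by $\tau=\tau^\dagger$ and $(s_j,t_j)=(s,t)$, with fixed $s\ne t$ close to $1$. For $E\subset\{1,\dots,p\}$, let $\sigma^E$ be obtained from $\sigma^\dagger$ by exchanging the pairs in $E$. Since $s\ne t$,
\[
\xi=\Big(\frac{\tau-\tau^\dagger}{\eps},\ \big(P_j^\pm-s^{\pm1}-t^{\pm1}\big)_{j\le p}\Big)\in\R^n
\]
is a coordinate system near $\sigma^E$. For a small $\delta_0$ independent of $\eps$, the neighborhoods $\mathcal U_E=\{|\xi|\le\delta_0\}$ are disjoint and contained in $Q_\delta$.

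The matrices \eqref{transfer} have determinant $1$. Hence an infinitesimal change $(\dot u,\dot v)$ at an interface changes $Y_k$ by $(u\dot v-v\dot u)/u(1)^2$. Together with Lemma \ref{jac}, this gives, for each fixed $k$ and uniformly on $\mathcal U_E$,
\begin{align*}
u(1)^2\,\nabla_\xi Y_k&=\eps M_k+O(\eps^2),\\
u(1)^2\big(Y_k(\sigma)-Y_k(\sigma^\dagger)\big)&=\eps M_k\cdot\xi+2\Big(\frac st-\frac ts\Big)\eps^2\sum_{j\in E}k^2w(\rho_{2j})+O(\eps^2|\xi|+\eps^3).
\end{align*}
Here the components of $M_k$, as functions of $k$, form a basis of the span of \eqref{F1}.

It follows that $J_m(\sigma^E)=O(\eps^4)$, whereas $J_m\ge J_n\ge c\eps^2$ on $\partial\mathcal U_E$. So for small $\eps$, the minimum of $J_m$ over $\mathcal U_E$ is attained in the interior. If $m=n$, the Jacobian is invertible there, and the minimum is zero. If $m\ge n+p$ and $E\ne\emptyset$, the joint independence of \eqref{F1} and \eqref{F2} gives $J_m\ge J_{n+p}\ge c\eps^4$ on $\mathcal U_E$.

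If $p<n/4$, the outermost annulus is one of the old layers. Then \eqref{schur} yields $|Y_k(\sigma^E)-Y_k(\sigma^\dagger)|\le Ck^2\eps^2e^{-2kd_n}$ for all $k$, so $J_\infty(\sigma^E)=O(\eps^4)$. Also, $J_\infty$ is continuous because $\lambda_k=O(1/k)$ locally uniformly. The same argument applies.
\end{proof}

\section{Multi-layer structure with equidistant radii}

\begin{proof}[Proof of Theorem \ref{equal}]
Only ratios of radii matter. We take the radii to be the integers $a,a+1,\dots,N$, where $N=a+n-1$, and use these integers as indices. Put $b=\lfloor\sqrt N\rfloor$ and $\nu=2a-3\ge13$. Consider the conductivity with core value $1$ and only two jumps, of contrasts
\[
\eta=\tau b^{5-\nu}\quad\text{at }a,\qquad \theta=b^{-3}\quad\text{at }b.
\]
The bounded number $\tau$ is chosen below. This conductivity lies in $Q_\delta$ for large $N$. Constants in the proof depend only on $a$, and the norm of a matrix is its largest absolute row sum.

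\smallskip\noindent\emph{Step 1: a change of basis.}
By Lemma \ref{jac}, the Jacobian determinant of $(Y_1,\dots,Y_n)$ is a positive multiple of $\det(w(i))_{i,k}$. By \eqref{AB}, up to a positive factor independent of $k$, $w(i)$ is the value on $f(s)=s^{2k}$ of the functional
\begin{equation}\label{W}
f(i)-\eta^2f\Big(\frac{a^2}i\Big)+\mathbf 1_{i>b}\Big\{2\eta\theta\Big[f\Big(\frac{ai}b\Big)-f\Big(\frac{ab}i\Big)\Big]+\eta^2\theta^2f\Big(\frac{a^2i}{b^2}\Big)-\theta^2f\Big(\frac{b^2}i\Big)\Big\}.
\end{equation}
Let $\omega(s)=s^2\prod_{j=a}^N(1-s^2/j^2)$. Replace the basis $s^2,\dots,s^{2n}$ by the polynomials $2j\omega(s)/(s^2-j^2)$, $a\le j\le N$, and divide row $i$ by $\omega'(i)$. Call the resulting matrix $M$. Its $i$-th row is \eqref{W} with $f$ replaced by
\[
\mathbf e_i(s)=\Big(\frac{2j\,\omega(s)}{\omega'(i)(s^2-j^2)}\Big)_{a\le j\le N}.
\]
These operations do not depend on the conductivity, and $M=I$ when $\eta=\theta=0$. We shall prove that $\det M<0$.

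\smallskip\noindent\emph{Step 2: reduction to rank four.}
Set $\Pi(s)=\prod_{j=1}^{a-1}(1-s^2/j^2)$, which has degree $\nu+1$, and $E(s)=\prod_{j>N}(1-s^2/j^2)$. Then
\[
\omega(s)=\frac{s\sin\pi s}{\pi\,\Pi(s)E(s)},\qquad \frac1{\omega'(i)}=\frac{(-1)^i\,\Pi(i)E(i)}{i}.
\]
For $0<s\le i\le N$ we have $E(i)/E(s)\le e^{-(i^2-s^2)/(N+1)}$. Since $\omega$ vanishes at $a,\dots,N$, summation over $j$ gives
\begin{equation}\label{row}
\|\mathbf e_i(s)\|_{\ell^1}\le C\ln N\;\frac{i^\nu s^2}{(1+s)^{\nu+2}}\;e^{-(i^2-s^2)/(N+1)}.
\end{equation}
By \eqref{row}, the terms of $M$ with coefficients $\eta^2$, $\eta^2\theta^2$ and $\theta^2$ have norms at most $C\ln N$ times $\eta^2b^{\nu-2}$, $\eta^2\theta^2b^\nu$ and $\theta^2$, respectively. Each of these is $O(b^{-5}\ln N)$. The term with coefficient $2\eta\theta$ has norm $O(b^2\ln N)$. In its columns $j>b$ we substitute
\[
\frac{2j}{s^2-j^2}=-2\sum_{l=0}^3\frac{s^{2l}}{j^{2l+1}}+\Big(\frac sj\Big)^8\frac{2j}{s^2-j^2}.
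\]
The last summand contributes $O(b^{-6}\ln N)$, again by \eqref{row}. Splitting the indices at $b$, we obtain
\begin{equation}\label{block}
M=M_0+O(b^{-5}\ln N),\qquad M_0=\begin{bmatrix}I&0\\K&I-XZ\end{bmatrix}.
\end{equation}
Here, with $f_l(s)=s^{2l}\omega(s)$, $0\le l\le3$ and $i,j>b$,
\[
X_{il}=\frac{4\eta\theta}{\omega'(i)}\Big[f_l\Big(\frac{ai}b\Big)-f_l\Big(\frac{ab}i\Big)\Big],\qquad Z_{lj}=j^{-2l-1},
\]
and $\|K\|\le Cb^2\ln N$, $\|X\|\le Cb^2$, $\|Z\|\le C\ln N$.

\smallskip\noindent\emph{Step 3: the $4\times4$ matrix $ZX$.}
Its entries are
\begin{gather*}
(ZX)_{hl}=4\tau b^{1-2h}\sum_{i=b}^N(-1)^i\psi_{hl}(i/b),\\
\psi_{hl}(x)=x^{-2h-2}\,E(bx)\,\frac{\Pi(bx)}{b^{\nu+1}}\,\big[f_l(ax)-f_l(a/x)\big],
\end{gather*}
where we have included the term $i=b$ because $\psi_{hl}(1)=0$. By the Gaussian bound on $E(i)/E(s)$, the terms with $i\ge b\ln N$ are smaller than any power of $1/b$.

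For complex $|x|\le2\ln N$ one has $\ln E(bx)=-x^2+o(1)$ uniformly. Hence $|\psi_{hl}(x)|\le Ce^{-(\operatorname{Re}x)^2/2}$ within distance $1/2$ of $[1,1+\ln N]$. Cauchy's estimates give Gaussian bounds for the first three derivatives on this interval.

With $\Delta g_i=g_{i+1}-g_i$, apply the identity
\[
\sum_{i\ge0}(-1)^ig_i=\tfrac12g_0-\tfrac12\sum_{i\ge0}(-1)^i\Delta g_i
\]
three times. The second difference at the first point is $O(b^{-2})$, and so is the absolute sum of the third differences. Thus
\[
(ZX)_{hl}=-\tau(-1)^b\,b^{-2h}\big(\psi_{hl}'(1)+O(1/b)\big).
\]
Furthermore, $\psi_{00}'(1)=2a\,\omega'(a)E(b)\Pi(b)b^{-\nu-1}$ tends to a nonzero limit $\gamma$ as $N\to\infty$. Choose $\tau=-2(-1)^b/\gamma$. Then the first row of $ZX$ is bounded, its first entry tends to $2$, and the other rows tend to $0$. Therefore $(I-ZX)^{-1}$ is bounded, and
\[
\det M_0=\det(I-ZX)\longrightarrow-1.
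\]
The identity $(I-XZ)^{-1}=I+X(I-ZX)^{-1}Z$ gives $\|M_0^{-1}\|\le Cb^4\ln^2N$. By \eqref{block}, all matrices on the segment from $M_0$ to $M$ are invertible for large $N$. Hence $\det M<0$.

\smallskip\noindent\emph{Step 4: the degree.}
Let $\sigma^t$, $0\le t\le1$, be the segment from $(1,\dots,1)$ to our conductivity. Suppose that $\Lambda_n$ is injective on $Q_\delta$. Then $\xi\mapsto\Lambda_n(\sigma^t+\xi)-\Lambda_n(\sigma^t)$ is a homotopy on a small ball, with $\xi=0$ as its only zero. Its degrees at $t=0$ and $t=1$ have opposite signs, which contradicts (D).
\end{proof}

\section{Uniqueness for three layers and for proportional radii}

This section proves Theorem \ref{unique}. It is enough to work with $(Y_1,\dots,Y_n)$.

\subsection{At most three layers}

Let $n=3$, normalize $u(r_1)=1$, and write $w_i=w(r_i)$. Then $w_1=\sigma_1$ for all $k$, and $w_1=w_2=w_3$ at $k=0$. Put
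\[
x=2kd_2,\qquad \ell=d_3/d_2,\qquad S=e^x-\eta_1^2e^{-x},\qquad H=e^x+\eta_1^2e^{-x}.
\]
By \eqref{transfer}, $w_2$ is a positive constant multiple of $S$. Likewise $w_3$ is a combination, with positive constant coefficients, of
\[
f_0=S\cosh\ell x,\qquad f_\pm=(H\pm2\eta_1)\sinh\ell x.
\]
Since $S'=H$ and $H'=S$, we have $H^3\,d^2f/dS^2=Hf''-Sf'$. Direct differentiation gives
\begin{align*}
Hf_0''-Sf_0'&=\ell(2H^2-S^2)\sinh\ell x+\ell^2HS\cosh\ell x,\\
Hf_\pm''-Sf_\pm'&=\big(4\eta_1^2+\ell^2H(H\pm2\eta_1)\big)\sinh\ell x+\ell S(H\mp2\eta_1)\cosh\ell x.
\end{align*}
Both expressions are positive, because $H\ge S>0$ and $H>2|\eta_1|$. So $w_3$ is a strictly convex function of $w_2$, which increases strictly with $k$.

Let $e_1=w_1$, $e_2=w_2-w_1$ and $e_3=w_3-w_2$. These are layer energies, hence positive for $k>0$. The ratio $e_2/e_1$ increases strictly with $k$. By convexity, so does $1+e_3/e_2=(w_3-w_1)/(w_2-w_1)$. Thus all $2\times2$ minors of $(e_i(k))_{k,i\le3}$ are positive. Its determinant equals $\det(w_i(k))$, which is positive by strict convexity.

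By Lemma \ref{jac}, all principal minors of the Jacobian are positive. The theorem of Gale and Nikaid\^o \cite{GN} states that a differentiable map with this property on a product of open intervals is injective. For $n\le2$ the same proof uses only $e_1$ and $e_2$.\qed

\subsection{Proportional radii}

For these radii, \cite{SD} considers the uniqueness of the coating which cancels the GPTs of an insulating core. To treat arbitrary data we adapt the convexity argument of Byrnes, Georgiou and Lindquist \cite{BGL} for interpolation with a degree constraint.

Let $d_i=d$ and $z=e^{-2kd}$. Normalize $u(r_1)=1$ and multiply each matrix \eqref{transfer} by $e^{-kd}$. Then $u(1)$ and $v(1)$ become real polynomials $\hat u(z)$ and $\hat v(z)$ of degree at most $n-1$. Induction in \eqref{schur} shows that $\operatorname{Re}y_i>0$ for $|z|\le1$. Consequently
\[
\hat u=\prod_{i=2}^n\frac{(\sigma_i+y_{i-1})+z(\sigma_i-y_{i-1})}{2\sigma_i}
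\]
has no zeros there, and $Y=\hat v/\hat u$ is holomorphic on the closed unit disk.

For imaginary $k$, the matrices \eqref{transfer} preserve $\operatorname{Re}(\bar uv)$. Hence $\operatorname{Re}Y(e^{i\phi})=1/P(\cos\phi)$, where $P(\cos\phi)=|\hat u(e^{i\phi})|^2/\sigma_1$ is positive and $\deg P\le n-1$. With $z_k=e^{-2kd}$ and $D_k=1+z_k^2-2z_k\cos\phi$, Poisson's formula reads
\[
Y_k=\frac{1-z_k^2}{\pi}\int_0^\pi\frac{d\phi}{D_kP}.
\]
By partial fractions, $1/D_1,\dots,1/D_n$ span all quotients $Q(\cos\phi)/(D_1\cdots D_n)$ with $\deg Q\le n-1$. If $\sigma$ and $\tilde\sigma$ have the same $Y_1,\dots,Y_n$, the choice $Q=\tilde P-P$ gives
\[
\int_0^\pi\frac{(\tilde P-P)^2}{P\tilde P\,D_1\cdots D_n}\,d\phi=0.
\]
So $P=\tilde P$, and $Y=\tilde Y$ on the disk. Now $\sigma_n=Y(0)$, and \eqref{schur} recovers $y_{n-1},\sigma_{n-1},\dots$ in turn. Thus $\sigma=\tilde\sigma$.

If a variation $\dot\sigma$ annihilates $Y_1,\dots,Y_n$, the choice $Q=\dot P$ shows in the same way that $\dot P=0$, and hence $\dot Y=0$. By \eqref{schur}, $\partial y_i/\partial\sigma_i=1$ at $z=0$, while each $\partial y_j/\partial y_{j-1}$ has a simple zero there. Therefore $\partial Y/\partial\sigma_i$ vanishes at $z=0$ to the exact order $n-i$. These derivatives are linearly independent, so $\dot\sigma=0$.\qed

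\small
\begin{thebibliography}{00}
\bibitem{APPW} G. S. Alberti, R. Petit, C. Poon and I. Waldspurger, On the non-convexity issue in the radial Calder\'on problem, arXiv:2507.03379 (2025).
\bibitem{APSS} G. S. Alberti, D. Poletti, S. Sanna and M. Santacesaria, Analytic inverse problems with finitely many random measurements, arXiv:2608.14324 (2026).
\bibitem{AS} G. S. Alberti and M. Santacesaria, Infinite-dimensional inverse problems with finite measurements, Arch. Ration. Mech. Anal., 243 (2022), 1--31.
\bibitem{AKLL} H. Ammari, H. Kang, H. Lee and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, Commun. Math. Phys., 317 (2013), 253--266.
\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, Ann. of Math., 163 (2006), 265--299.
\bibitem{BGL} C. I. Byrnes, T. T. Georgiou and A. Lindquist, A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint, IEEE Trans. Automat. Control, 46 (2001), 822--839.
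\bibitem{C} P. G. Ciarlet, Linear and Nonlinear Functional Analysis with Applications, SIAM, 2013.
\bibitem{DLT} Y. Deng, H. Liu and L. Tao, Exact high-order GPT cancellation in noncircular multilayers, arXiv:2609.08924 (2026).
\bibitem{GN} D. Gale and H. Nikaid\^o, The Jacobian matrix and global univalence of mappings, Math. Ann., 159 (1965), 81--93.
\bibitem{H19} B. Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, Inverse Problems, 35 (2019), 024005.
\bibitem{K} J. B. Keller, A theorem on the conductivity of a composite medium, J. Math. Phys., 5 (1964), 548--549.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, Problems and Theorems in Analysis II, Springer, 1976.
\bibitem{R} H. J. Riblet, General synthesis of quarter-wave impedance transformers, IRE Trans. Microwave Theory Tech., 5 (1957), 36--43.
\bibitem{SD} F. Sun and Y. Deng, Existence and uniqueness of Generalized Polarization Tensors vanishing structures, arXiv:2412.18809 (2024).
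\bibitem{single} Inverse problems with a single random measurement, arXiv:2612.13517 (2026).
\end{thebibliography}
\end{document}
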